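\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Hessian potentials of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_1,\dots,p_s$ be distinct irreducible forms in $n$ variables, of degrees $d_i$, whose projective dual varieties have dimensions $m_i-2$. If the potential $-\sum\log p_i$ has a generically non-degenerate Hessian, then $\sum m_id_i\geq 2n$. We prove that equality holds exactly when the $p_i$ are the determinants of the simple factors of a semi-simple Jordan algebra. For $s=1$ this is the complete divisibility conjecture of Russo and Zak. For the boundary of a regular semi-algebraic convex cone the non-degeneracy is automatic, and equality characterizes the symmetric cones. We deduce that a barrier and its Legendre transform are both logarithms of polynomials only if the barrier is self-scaled, which answers a question of Etingof, Kazhdan and Polishchuk in the convex case. We also deduce that the universal, the entropic, or the Cheng--Yau barrier of a cone is a multiple of the logarithm of a polynomial only if the cone is symmetric.
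\end{abstract}

\section{Introduction}

The determinants of semi-simple Jordan algebras have a distinguished place in several subjects. In convex geometry they define the symmetric, that is, homogeneous and self-dual, cones \cite{Koecher,FK}. In optimization their logarithms give the self-scaled barriers \cite{NT,HG}. In projective geometry they define the hypersurfaces dual to the quadrics, to the Severi varieties, and to their analogues of higher rank. Hildebrand \cite{Hil} showed that a Hessian potential comes from a metrised Jordan algebra precisely when its third derivative is parallel, and he obtained from this a local characterization of the barriers on symmetric cones. His criterion is a strongly overdetermined system of fourth order differential equations.

We show that for logarithms of polynomials this system follows from a single equality between integers. Consider a potential $F=-\sum\alpha_i\log p_i$ on $\mathbb C^n$ with generically non-degenerate Hessian. Here $\alpha_i>0$, and the $p_i$ are distinct irreducible forms of degrees $d_i$ whose projective dual varieties have dimensions $m_i-2$. Then
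\begin{equation}\label{segre}
\sum_i m_id_i\geq 2n.
\end{equation}
For one irreducible form this inequality goes back to B.~Segre \cite{Segre}, see \cite{Zak}. We prove (Theorem \ref{main}) that equality holds if and only if the $p_i$ are the determinants of the simple factors of a semi-simple Jordan algebra. The irreducible case (Corollary \ref{RZ}) is the \emph{complete divisibility conjecture} of Russo and Zak \cite{Russo,Zak}, to which Fu and Liu \cite{FuLiu} have related the classification of Fano manifolds of Picard number one with pseudoeffective normalized tangent bundle. No smoothness assumption is needed.

The result has a counterpart for convex cones in which the Hessian does not appear. Suppose the boundary of a regular convex cone in $\mathbb R^n$ consists of pieces of irreducible hypersurfaces of degrees $d_i$, and that the $i$-th hypersurface carries faces of generic codimension $m_i-1$. Then \eqref{segre} holds, with equality if and only if the cone is symmetric (Theorem \ref{cones}). For polyhedral cones this is the familiar statement that there are at least $n$ facets, and exactly $n$ only for the orthant.

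We then determine when the barriers used in conic optimization are given by polynomials. Primal-dual methods use a barrier together with its Legendre transform. We prove (Theorem \ref{legendre}) that both are logarithms of polynomials only for self-scaled barriers. Etingof, Kazhdan and Polishchuk \cite{EKP} asked whether a form with polynomial multiplicative Legendre transform must be a relative invariant of a prehomogeneous vector space. This is true for cubics \cite{EKP,CS} and false in general \cite{KS}. Our theorem gives a positive answer in all degrees, with a complete list, as soon as the Hessian of the potential is positive definite at one real point. We also prove (Theorem \ref{barriers}) that each of the three general constructions of a barrier on a cone, the universal, the entropic, and the Cheng--Yau barrier, is given by a polynomial exactly on the symmetric cones. In the same way we find all hyperbolic affine spheres which are level sets of forms (Corollary \ref{spheres}).

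The main observation is that equality in \eqref{segre} leaves no room for poles of the inverse Hessian, which must then be a quadratic polynomial. The passage from a quadratic inverse Hessian to a Jordan algebra goes back to Koecher \cite{Koecher} and, for exponential families, to Casalis \cite{Casalis}. We give a short proof over $\mathbb C$, using the algebra of \cite{Hil}. Affine spheres defined by polynomials were studied by Fox \cite{Fox}. Within the class of homogeneous cones, the symmetric ones have been characterized through their relative invariants by Nakashima \cite{Nak}. In the present paper no group action is assumed.

\section{Notations and preliminaries}\label{prelim}

We write $F',F'',F'''$ for the derivatives of a function $F$ on a vector space, and $\nabla_u$ for the derivative in the direction $u$. A \emph{form} is a homogeneous polynomial.

\begin{definition}
A \emph{log-polynomial potential} on $\mathbb C^n$ is an expression
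\begin{equation}\label{pot}
F=-\sum_{i=1}^s\alpha_i\log p_i+\mathrm{const},\qquad \alpha_i>0,
\end{equation}
where the $p_i$ are pairwise non-proportional irreducible forms. It is \emph{non-degenerate} if $\det F''\not\equiv0$. It is \emph{real} if complex conjugation permutes the $p_i$, up to scalars, and preserves the weights $\alpha_i$.
\end{definition}

Put $d_i=\deg p_i$, $\nu=\sum\alpha_id_i$, $X_i=\{p_i=0\}$, and $U=\mathbb C^n\setminus\bigcup X_i$. The derivatives of $F$ are rational and are regular on $U$. By homogeneity
\begin{equation}\label{euler}
F'(x)x=-\nu,\qquad F''(x)x=-F'(x),\qquad F'''(x)x=-2F''(x).
\end{equation}
A real potential will be identified with the function $-\sum\alpha_i\log|p_i|+\mathrm{const}$ on $U\cap\mathbb R^n$, which has the same derivatives. In particular, $-\alpha\log|f|$ is a real potential for every non-constant real form $f$ and every $\alpha>0$.

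Let $X_i^\vee$ be the Zariski closure of the set of all multiples of the covectors $p_i'(x)$, $x\in X_i$. It is the affine cone over the projective dual variety. We put
\[ m_i=\dim X_i^\vee+1. \]
We need the following consequence of the biduality theorem \cite[Chapter 1]{GKZ}, known as the linearity of the general fibre of the Gauss map. At a general point $x\in X_i$, the restriction of $p_i''(x)$ to the tangent hyperplane $T=\ker p_i'(x)$ has rank $m_i-2$. Its kernel $\Lambda$ satisfies
\begin{equation}\label{gauss}
x\in\Lambda\subset X_i,\qquad p_i'(w)|_T=0\quad\text{for all }w\in\Lambda.
\end{equation}

For the following facts on Jordan algebras see \cite{FK,Jacobson}. We denote the product by $\bullet$, the unit by $e$, and the multiplication by $u$ by $L_u$. A commutative algebra is a Jordan algebra if $L_x$ and $L_{x^2}$ commute for all $x$. The inverse of an invertible element is $x^{-1}=(2L_x^2-L_{x^2})^{-1}x$. A Jordan algebra is \emph{semi-simple} if it has no non-zero ideal consisting of nilpotent elements. It is then a direct sum of simple ideals. On a simple complex Jordan algebra the determinant is an irreducible form, the bilinear form $\tr(u\bullet v)$ is non-degenerate and invariant, and
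\begin{equation}\label{logdet}
\nabla_u\log\det x=\tr(x^{-1}\bullet u).
\end{equation}
The determinants of the simple complex Jordan algebras are the following, with $r\geq3$.
\[
\begin{array}{l|c|c|c|l}
\text{form}&n&d&m&\text{dual variety}\\ \hline
\text{linear form}&1&1&2&\text{point}\\
\text{non-degenerate quadratic form}&n\geq3&2&n&\text{quadric}\\
\text{symmetric determinant}&r(r+1)/2&r&r+1&v_2(\mathbb P^{r-1})\\
\text{determinant}&r^2&r&2r&\mathbb P^{r-1}\times\mathbb P^{r-1}\\
\text{Pfaffian}&r(2r-1)&r&4r-2&\mathrm{Gr}(2,2r)\\
\text{Cartan cubic}&27&3&18&\text{Cayley plane}
\end{array}
\]
In each line $md=2n$.

A real unital Jordan algebra is \emph{Euclidean} if it has a positive definite invariant form. Its simple ideals remain simple after complexification. Every element can be written as $\sum\lambda_kc_k$ with a complete system of orthogonal primitive idempotents $c_k$, and its determinant is $\prod\lambda_k$. The elements with all $\lambda_k>0$ form the connected component of $e$ in $\{\det\neq0\}$. This set is a symmetric cone, and every symmetric cone arises in this way. If $x_j$ are the components of $x$ in the simple ideals, we call
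\begin{equation}\label{selfscaled}
-\sum_j\alpha_j\log\det x_j+\mathrm{const},\qquad\alpha_j>0,
\end{equation}
a \emph{self-scaled barrier}. These are the functions called canonical barriers in \cite{Hil}. We do not impose the normalization $\alpha_j\geq1$ of \cite{NT,HG}.

A \emph{regular cone} is a non-empty open convex cone $\Omega\subset\mathbb R^n$ whose closure contains no line. The interior of its dual cone is denoted by $\Omega^*$.

\section{Polynomial inverse Hessian}

In this section $F$ is a non-degenerate log-polynomial potential such that $P=(F'')^{-1}$ is a polynomial map. By homogeneity $P$ is quadratic. Let $P(x,y)$ be its polarization, so that $P(x,x)=P(x)$.

Fix a point $e\in U$. The form $\sigma=F''(e)$ is non-degenerate, since $PF''=I$ on $U$. Following \cite{Hil}, define a commutative product on $\mathbb C^n$ by
\[ \sigma(u\bullet v,w)=-\tfrac12F'''(e)(u,v,w), \]
and call the resulting algebra $A$. The form $\sigma$ is invariant, and $e$ is the unit by \eqref{euler}. We use $\sigma$ to identify $\mathbb C^n$ with its dual. Then $L_u$ and $P(x,y)$ are self-adjoint operators, and $P(e)=I$.

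\begin{lemma}\label{jordan}
The algebra $A$ is a Jordan algebra, and $P(x)=2L_x^2-L_{x^2}$. The third derivative of $F$ is parallel with respect to the Levi-Civita connection of $F''$.
\end{lemma}

\begin{proof}
Differentiation of the inverse gives
\[ 2P(x,u)=-P(x)\,\nabla_uF''(x)\,P(x). \]
For $x=e$ this says $P(e,u)=L_u$. For $u=P(x)\xi$ it says
\[ 2\sigma\big(P(x,P(x)\xi)\eta,\zeta\big)=-F'''(x)\big(P(x)\xi,P(x)\eta,P(x)\zeta\big). \]
The right-hand side is symmetric in $\xi,\eta$. Taking $\eta=e$, we obtain the polynomial identity
\begin{equation}\label{sym}
P(x,P(x)\xi)e=P(x,P(x)e)\xi.
\end{equation}
Put $x=e+u$ and compare the terms linear in $u$. This yields $P(u,\xi)e+2u\bullet\xi=3u\bullet\xi$, so that $P(u,\xi)e=u\bullet\xi$. Hence \eqref{sym} becomes
\begin{equation}\label{sym2}
L_xP(x)=P(x,x^2).
\end{equation}
Put again $x=e+u$ and compare the quadratic terms. We get $P(u)+2L_u^2=2P(u)+L_{u^2}$, which is the asserted formula for $P$. The right-hand side of \eqref{sym2} is self-adjoint. Therefore $L_x$ commutes with $P(x)$, and hence with $L_{x^2}$.

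Finally, differentiating the inverse twice at $e$ gives $2P(u)=8L_u^2-\nabla_u^2F''(e)$. It follows that $\nabla_u^4F(e)=6\sigma(u^2,u^2)$. The polarization of this identity is the equation for a parallel third derivative \cite[Section 3]{Hil}, and $e\in U$ was arbitrary.
\end{proof}

A metrised Jordan algebra need not be semi-simple. It is the special form of the potential which excludes a radical.

\begin{lemma}\label{semisimple}
The algebra $A$ is semi-simple, and the $p_i$ are, up to scalars, the determinants of its simple ideals. If $F$ and $e$ are real and $F''(e)$ is positive definite, then $\mathbb R^n$ is a Euclidean subalgebra, and $F$ is a self-scaled barrier on its symmetric cone.
\end{lemma}

\begin{proof}
By \eqref{euler} and Lemma \ref{jordan} we have
\begin{equation}\label{gradient}
-\nabla_uF(x)=\sigma(P(x)^{-1}x,u)=\sigma(x^{-1},u).
\end{equation}
Let $u$ be nilpotent. Then $(e+tu)^{-1}$ is a polynomial in $t$, and hence so is $\frac{d}{dt}F(e+tu)$. By \eqref{pot} this derivative tends to zero as $t\to\infty$. Thus it vanishes identically, and $t=0$ gives $\sigma(e,u)=0$. If $u$ lies in an ideal of nilpotent elements, then $\sigma(u,v)=\sigma(e,u\bullet v)=0$ for all $v$, whence $u=0$. So $A$ is semi-simple.

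By invariance, the simple ideals $A_j$ are mutually orthogonal with respect to $\sigma$. On $A_j$, the operator relating $\sigma$ to the trace form commutes with all multiplications. Its eigenspaces are ideals, so it is a scalar $\gamma_j\neq0$. Now \eqref{gradient} and \eqref{logdet} give
\[ \sum_i\alpha_i\,d\log p_i=\sum_j\gamma_j\,d\log\det x_j. \]
Comparing poles and residues, we find after renumbering that $p_i$ is proportional to $\det x_i$ and that $\alpha_i=\gamma_i$. In the real case the product and $\sigma$ are real, which proves the last assertion.
\end{proof}

\section{Minimal degree}

We now describe the poles of the Hessian of an arbitrary log-polynomial potential $F$. Define
\[ H=\prod_ip_i^{m_i}\cdot\det F'',\qquad R=\prod_ip_i^{m_i}\cdot\adj F'', \]
where $\adj$ denotes the adjugate matrix.

Fix an index $i$ and a general point $x_0\in X_i$. In particular, $x_0$ lies on no other $X_j$. Let $T$ and $\Lambda$ be as in \eqref{gauss}. Choose linear coordinates $(z,v,w)\in\mathbb C\times\mathbb C^{m_i-2}\times\Lambda$ in which $T=\{z=0\}$ and $\Lambda=\{z=0,\ v=0\}$. By \eqref{gauss}, both $p_i$ and $\partial p_i/\partial v$ vanish on $\Lambda$. Therefore
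\[ p_i(\varepsilon^2z,\varepsilon v,w)=\varepsilon^2\Big(a(w)z+\tfrac12v^TB(w)v+O(\varepsilon)\Big), \]
where $a$ and $B$ are polynomial in $w$, with $a(x_0)\neq0$ and $\det B(x_0)\neq0$. Define a function on $\Lambda$ by
\begin{equation}\label{facepot}
G(w)=-\alpha_i\log a(w)-\sum_{j\neq i}\alpha_j\log p_j(w).
\end{equation}

\begin{lemma}\label{poles}
Both $H$ and $R$ are polynomial. In the above notation, for $w\in\Lambda$ near $x_0$ we have $H(w)\neq0$ if and only if $\det G''(w)\neq0$.
\end{lemma}

\begin{proof}
Near the point $(1,0,x_0)$ and up to additive constants, the functions $F(\varepsilon^2z,\varepsilon v,w)$ converge with all derivatives, as $\varepsilon\to0$, to
\[ -\alpha_i\log\Big(z+\frac{v^TB(w)v}{2a(w)}\Big)+G(w). \]
Put $x_\varepsilon=(\varepsilon^2,0,w)$ and $D_\varepsilon=\diag(\varepsilon^2,\varepsilon I,I)$. Taking Hessians at $(1,0,w)$, we get
\[ M_\varepsilon:=D_\varepsilon F''(x_\varepsilon)D_\varepsilon\ \longrightarrow\ M:=\diag\Big(\alpha_i,\ -\alpha_i\frac{B(w)}{a(w)},\ G''(w)\Big). \]
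Since $\det D_\varepsilon=\varepsilon^{m_i}$, we have
\[ \det F''(x_\varepsilon)=\varepsilon^{-2m_i}\det M_\varepsilon,\qquad \adj F''(x_\varepsilon)=\varepsilon^{-2m_i}D_\varepsilon(\adj M_\varepsilon)D_\varepsilon. \]
Moreover, $\varepsilon^{-2}p_i(x_\varepsilon)\to a(w)$. Hence $R(x_\varepsilon)$ stays bounded, and
\begin{equation}\label{limit}
H(x_\varepsilon)\ \longrightarrow\ a(w)^{m_i}\prod_{j\neq i}p_j(w)^{m_j}\cdot\det M.
\end{equation}
A rational function with a pole along $X_i$ tends to infinity at the general point of $X_i$. Taking $w=x_0$, we see that $H$ and $R$ have no pole along any $X_i$. They are also regular on $U$, and are thus polynomial. The second assertion follows from \eqref{limit}.
\end{proof}

Together with the previous section this yields our first main result.

\begin{theorem}\label{main}
Let $F=-\sum\alpha_i\log p_i$ be a non-degenerate log-polynomial potential on $\mathbb C^n$. Then $\sum m_id_i\geq2n$, and the following are equivalent.
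\begin{enumerate}
\item $\sum m_id_i=2n$.
\item The inverse Hessian of $F$ is polynomial.
\item There is a semi-simple Jordan algebra structure on $\mathbb C^n$ such that the $p_i$ are, up to scalars, the determinants of its simple ideals.
\end{enumerate}
In this case the third derivative of $F$ is parallel.
\end{theorem}

\begin{proof}
By Lemma \ref{poles}, $H$ is a non-zero form. Its degree is $\sum m_id_i-2n$, which proves the inequality. If equality holds, then $H$ is a non-zero constant, and $(F'')^{-1}=R/H$ is polynomial. Thus 1 implies 2. By Lemma \ref{semisimple}, 2 implies 3. The numbers $m_i$ do not change when variables are added on which $p_i$ does not depend. Hence 3 implies 1, by the table in Section \ref{prelim}. The last assertion is contained in Lemma \ref{jordan}.
\end{proof}

For a form $f$ of degree $d\geq2$, Euler's identity gives
\[ \det(-\log f)''=\frac{(-1)^{n-1}}{d-1}\,f^{-n}\det f''. \]
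If $f$ is irreducible, Lemma \ref{poles} therefore contains Segre's theorem that $f^{n-m}$ divides $\det f''$. Equality in \eqref{segre} means that the quotient is a non-zero constant. By biduality, Theorem \ref{main} now proves the conjecture of Russo and Zak.

\begin{corollary}\label{RZ}
Let $Z\subset\mathbb P^N$ be an irreducible complex projective variety whose dual variety is a hypersurface of degree $d$ with Hessian determinant not identically zero. Then
\[ d=\frac{2(N+1)}{\dim Z+2} \]
if and only if $Z$ is projectively equivalent to a smooth quadric hypersurface, a Veronese variety $v_2(\mathbb P^{r-1})$, a Segre variety $\mathbb P^{r-1}\times\mathbb P^{r-1}$, a Grassmannian $\mathrm{Gr}(2,2r)$ in its Pl\"ucker embedding, or the Cayley plane in $\mathbb P^{26}$. \qed
\end{corollary}

For example, the determinant is, up to linear equivalence, the only irreducible form of degree $r\geq2$ in $r^2$ variables which has non-zero Hessian determinant and a dual variety of dimension at most $2r-2$. Landsberg, Manivel and Ressayre \cite{LMR} had shown that its orbit closure is an irreducible component of the variety of hypersurfaces with such duals.

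The non-degeneracy cannot be omitted from Theorem \ref{main}. The cubic $\sum_{i\leq j\leq k}x_{ij}u_iu_j$ depends on $k(k+3)/2$ variables, while its Hessian matrix has rank at most $2k$. It violates \eqref{segre} for $k\geq5$.

\section{Minimal degree and convexity}

Let $\Omega\subset\mathbb R^n$ be a regular cone. It is semi-algebraic if and only if $\partial\Omega$ lies in the zero set of a non-zero polynomial $f$, which we may take real and square-free. The boundary is a topological manifold of dimension $n-1$. By invariance of domain we therefore have the following property.
\begin{equation}\label{star}
\text{If $x\in\partial\Omega$ and $f'(x)\neq0$, then $\partial\Omega=\{f=0\}\cap\mathbb R^n$ near $x$.}
\end{equation}
Such points are dense in $\partial\Omega$, because the singular set of $f$ has dimension at most $n-2$.

\begin{definition}
A \emph{boundary polynomial} of $\Omega$ is an irreducible complex polynomial which vanishes on a non-empty open subset of $\partial\Omega$. Proportional polynomials are identified.
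\end{definition}

By \eqref{star}, the boundary polynomials are factors of $f$, their product vanishes on $\partial\Omega$, and the zero set of each of them has a Zariski dense set of points in $\partial\Omega$. In particular, they are homogeneous and can be chosen real (cf.~\cite{Sinn}). They may have zeros inside $\Omega$.

Let $p_i$ be a boundary polynomial, and let $x_0\in\partial\Omega$ be a general point of $X_i$. The spaces $T$ and $\Lambda$ in \eqref{gauss} are then complexifications of real spaces $T_{\mathbb R}$ and $\Lambda_{\mathbb R}$, and $T_{\mathbb R}$ is a supporting hyperplane. By \eqref{star}, a neighbourhood of $x_0$ in $\Lambda_{\mathbb R}$ lies in $\partial\Omega$. Conversely, the direction of a segment in $\partial\Omega$ through $x_0$ is isotropic for the semi-definite form $p_i''(x_0)|_{T_{\mathbb R}}$, and hence lies in $\Lambda_{\mathbb R}$. Thus $\Lambda_{\mathbb R}$ is the linear hull of the smallest face containing $x_0$, and this face has codimension $m_i-1$.

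\begin{lemma}\label{max}
Let $C$ be a regular cone. Let $g=\prod|g_j|^{\gamma_j}$, with non-zero complex polynomials $g_j$ and $\gamma_j>0$, vanish on $\partial C$, and put $G=-\log g$. Then for every $y\in C^*$ the function $G+\langle y,\cdot\rangle$ attains a finite minimum on $C$. At a minimizer, $-G'=y$ and $G''$ is positive semi-definite. In particular, $\det G''\not\equiv0$.
\end{lemma}

\begin{proof}
The function $ge^{-\langle y,\cdot\rangle}$ is continuous on $\overline C$ and not identically zero. It vanishes on $\partial C$ and at infinity, so it has a positive maximum in $C$. Hence the image of $-G'$ contains the open set $C^*$, and the last assertion follows from Sard's theorem.
\end{proof}

Applying this lemma to the faces of a cone, we find the exact order of the pole of $\det F''$ along the boundary.

\begin{lemma}\label{exact}
Let $\Omega$ be a regular cone, and let $F$ be a real log-polynomial potential with $\partial\Omega\cap U=\emptyset$. Then $F$ is non-degenerate, and no boundary polynomial of $\Omega$ divides $H$.
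\end{lemma}

\begin{proof}
We may take $f=\prod p_j$ in \eqref{star}, so the boundary polynomials occur among the $p_j$. Let $p_i$ be one of them, and let $x_0\in\partial\Omega$ be a general point of $X_i$. Choose the coordinates $(z,v,w)$ of the previous section to be real. Let $C$ be the interior of $\overline\Omega\cap\Lambda_{\mathbb R}$ relative to $\Lambda_{\mathbb R}$. It contains $x_0$ and is a regular cone in $\Lambda_{\mathbb R}$. Its closure lies in the supporting hyperplane $T_{\mathbb R}$, and hence in $\partial\Omega$.

On $\Lambda$ we have $\partial f/\partial z=a\prod_{j\neq i}p_j$. Suppose this polynomial is non-zero at a point $w\in\overline C$. Since $f$ vanishes on $\Lambda$, property \eqref{star} shows that a neighbourhood of $w$ in $\Lambda_{\mathbb R}$ lies in $\partial\Omega$. Thus $w\in C$.

Consequently $a\prod_{j\neq i}p_j$ vanishes on $\partial C$, and Lemma \ref{max} applies to the function \eqref{facepot}. The rational function $\det G''$ is therefore non-zero at points of $\Lambda$ arbitrarily close to $x_0$. By Lemma \ref{poles}, $H$ does not vanish identically on $X_i$. This proves both assertions.
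\end{proof}

We arrive at the following extremal property of symmetric cones.

\begin{theorem}\label{cones}
Let $\Omega\subset\mathbb R^n$ be a semi-algebraic regular cone with boundary polynomials $p_1,\dots,p_s$. Then $\sum m_id_i\geq2n$. Equality holds if and only if $\Omega$ is a symmetric cone.
\end{theorem}

\begin{proof}
The potential $F=-\sum\log|p_i|$ is non-degenerate by Lemma \ref{max}, so the inequality follows from Theorem \ref{main}. The boundary polynomials of a symmetric cone are the determinants of the simple factors, and for these equality holds.

Suppose conversely that equality holds. Then $(F'')^{-1}$ is polynomial, so $F''$ is invertible on $U$. By Lemma \ref{max} there is a point $e\in\Omega\cap U$ where $F''$ is positive semi-definite, and hence positive definite. By Lemma \ref{semisimple}, $\mathbb R^n$ is a Euclidean Jordan algebra with unit $e$ whose determinant is proportional to $\prod p_i$. Let $\Omega_0$ be its symmetric cone.

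A connected subset of $\{\det\neq0\}$ misses $\partial\Omega$, so it lies in $\Omega$ as soon as it meets $\Omega$. In particular, $\Omega_0\subset\Omega$. Suppose that $\Omega$ contains an invertible element $x=\sum\lambda_kc_k$ with $\lambda_1<0$. Then it contains $x-tc_1$ for all $t\geq0$, whence $-c_1\in\overline\Omega$. But also $c_1\in\overline\Omega_0\subset\overline\Omega$, contrary to regularity. So all invertible elements of $\Omega$ lie in $\Omega_0$. They are dense in $\Omega$, and both cones are open and convex. Therefore $\Omega=\Omega_0$.
\end{proof}

\section{Log-polynomial barriers}

A \emph{barrier} on a regular cone $\Omega$ is here a smooth function with positive definite Hessian which tends to $+\infty$ at $\partial\Omega$. We call it \emph{log-polynomial} if it is the restriction of a real log-polynomial potential. Then $\Omega$ is a connected component of $U\cap\mathbb R^n$. The hyperbolic barriers of \cite{Guler97} are examples. Some of the $p_i$ may fail to be boundary polynomials, and the main task in this section is to exclude such factors. We denote by $\mathcal B$ the set of indices $i$ for which $p_i$ is a boundary polynomial.

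The first lemma allows us to start from local assumptions.

\begin{lemma}\label{global}
Let $F$ be a real log-polynomial potential such that $F''$ is invertible on $U$ and positive definite at a real point $e\in U$. Then the connected component $\Omega$ of $e$ in $U\cap\mathbb R^n$ is a regular cone, and $F$ is a barrier on it.
\end{lemma}

\begin{proof}
Clearly $\Omega$ is an open cone, $F''$ is positive definite on it, and $F\to+\infty$ at its boundary. Fix $x\in\Omega$. The set of $x'\in\Omega$ with $[x,x']\subset\Omega$ is open. It is also closed in $\Omega$, because $F\leq\max\{F(x),F(x')\}$ on such a segment. Hence $\Omega$ is convex. On an affine line contained in $\Omega$, the function $F$ would be strictly convex and bounded from above, which is impossible. So $\Omega$ is regular.
\end{proof}

We consider next the Legendre transform. Let $F$ be a real log-polynomial potential with $F''(e)$ positive definite at a real point $e\in U$, and put $\phi=-F'$. Near $\phi(e)$ the Legendre transform is defined by
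\begin{equation}\label{deflegendre}
F_*(\phi(x))=-\langle\phi(x),x\rangle-F(x)=-\nu-F(x).
\end{equation}
The map $\psi=-F_*'$ is inverse to $\phi$. If $F=-\log f$, then $e^{-F_*}$ is, up to a scalar, the multiplicative Legendre transform of $f$ in the sense of \cite{EKP}.

In the next three lemmas we assume that $F_*$ is also a real log-polynomial potential,
\[ F_*=-\sum_j\beta_j\log|q_j|+\mathrm{const},\qquad \beta_j>0. \]
Let $U_*$ be the complement of the complex zero sets of the $q_j$. By \eqref{euler} we have $\sum\beta_j\deg q_j=\langle\phi(e),e\rangle=\nu$.

\begin{lemma}\label{etale}
The Hessian $F''$ is invertible on $U$. If $\Omega$ is the cone of Lemma \ref{global}, then $\Omega^*\subset U_*$ and
\begin{equation}\label{sup}
F_*(y)=\max_{x\in\Omega}\big(-\langle y,x\rangle-F(x)\big),\qquad y\in\Omega^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{deflegendre}, the rational differential form $\sum\beta_j\,d\log(q_j\circ\phi)+\sum\alpha_i\,d\log p_i$ vanishes. Hence
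\[ \prod_j|q_j(\phi(x))|^{\beta_j}\prod_i|p_i(x)|^{\alpha_i} \]
is a positive constant on a non-empty Zariski open subset of $U$, and by continuity on all of $U$. Since the $\beta_j$ are positive, it follows that $\phi(U)\subset U_*$. The map $\psi$ is regular on $U_*$, so the identity $\psi\circ\phi=\mathrm{id}$ holds throughout $U$. Thus $\phi'=-F''$ is invertible there.

The same constancy extends \eqref{deflegendre} to all $x\in\Omega$. The remaining assertions now follow from Lemma \ref{max}.
\end{proof}

For a complex covector $\xi$, let $\delta_j(\xi)$ be the largest $k\geq0$ such that $\nabla_\xi^kq_j\not\equiv0$. The polynomial $t\mapsto q_j(y+t\xi)$ has degree at most $\delta_j(\xi)$, with equality for general $y$. Put
\[ \rho(\xi)=\sum_j\beta_j\delta_j(\xi). \]
This number plays the role of the rank of $\xi$. The sublevel sets of each $\delta_j$ are Zariski closed cones, and $\delta_j$ takes finitely many values. Hence the sublevel sets of $\rho$ are Zariski closed cones as well.

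\begin{lemma}\label{rank}
If $i\in\mathcal B$, then $\rho\leq\alpha_i$ on $X_i^\vee$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega$ be a general point of $X_i$. Choose the sign of $\xi=\pm p_i'(x_0)$ so that $\xi$ is positive on $\Omega$. Then $\langle\xi,x_0\rangle=0$, and $F(x_0+e/t)=\alpha_i\log t+O(1)$ as $t\to+\infty$. For $y\in\Omega^*$, formula \eqref{sup} gives
\[ F_*(y+t\xi)\geq-\langle y+t\xi,\,x_0+e/t\rangle-F(x_0+e/t)=-\alpha_i\log t+O(1). \]
For general $y$ the left-hand side equals $-\rho(\xi)\log t+O(1)$. Hence $\rho(\xi)\leq\alpha_i$. The multiples of the covectors $\xi$ just considered are Zariski dense in $X_i^\vee$, which proves the lemma.
\end{proof}

\begin{lemma}\label{allboundary}
Every $p_i$ is a boundary polynomial of $\Omega$.
\end{lemma}

\begin{proof}
Let $b=\prod_{i\in\mathcal B}p_i$ and $d=\deg b$. By Lemma \ref{max}, the rational map $b'/b$ has Zariski dense image. Moreover, $b$ is square-free. For a general pair $x,u\in\mathbb C^n$ we therefore have $y:=b'(x)/b(x)\in U_*$, and the polynomial $b(x+tu)$ has $d$ distinct non-zero roots $t_k$. Decomposition into partial fractions gives
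\[ \frac{b'(x+tu)}{b(x+tu)}=\sum_{k=1}^d\frac{\xi_k}{1-t/t_k}, \]
where $\xi_k$ is a multiple of $b'(x+t_ku)$. There is no polynomial part, because the numerator has degree less than $d$. For each $i\in\mathcal B$, exactly $d_i$ of the points $x+t_ku$ lie on $X_i$, and the corresponding $\xi_k$ lie in $X_i^\vee$.

Setting $t=0$, we get $y=\sum\xi_k$. Hence $q_j(\sum\lambda_k\xi_k)$ is a non-zero form of degree $\deg q_j$ in $\lambda_1,\dots,\lambda_d$. Its degree in $\lambda_k$ is at most $\delta_j(\xi_k)$. It follows that $\deg q_j\leq\sum_k\delta_j(\xi_k)$. We multiply by $\beta_j$, sum over $j$, and use Lemma \ref{rank} to obtain
\[ \nu=\sum_j\beta_j\deg q_j\ \leq\ \sum_k\rho(\xi_k)\ \leq\ \sum_{i\in\mathcal B}\alpha_id_i\ \leq\ \sum_{i=1}^s\alpha_id_i=\nu. \]
So the last inequality is an equality, and $\mathcal B$ contains all indices.
\end{proof}

These lemmas combine to the following theorem.

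\begin{theorem}\label{legendre}
Let $F$ be a real log-polynomial potential whose Hessian is positive definite at a real point $e\in U$. Then the following are equivalent.
\begin{enumerate}
\item The Legendre transform of $F$ near $e$ is a real log-polynomial potential.
\item $F$ is a self-scaled barrier on a symmetric cone containing $e$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1. By Lemma \ref{etale} the polynomial $H$ has no zeros on $U$, so all its irreducible factors are among the $p_i$. By Lemmas \ref{allboundary} and \ref{exact}, no $p_i$ divides $H$. Thus $H$ is constant and $(F'')^{-1}=R/H$ is polynomial. Lemma \ref{semisimple} gives 2.

Conversely, let $F$ be given by \eqref{selfscaled}, and identify the algebra with its dual by the trace form. By \eqref{logdet} we have $\phi(x)=\sum\alpha_jx_j^{-1}$. Then \eqref{deflegendre} shows that $F_*$ differs from $F$ by a constant.
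\end{proof}

In particular, let $f$ be a real form with polynomial multiplicative Legendre transform, such that $-\log|f|$ has positive definite Hessian at some point. Then $f$ is, up to a scalar, a product of powers of the determinants of the simple factors of a Euclidean Jordan algebra. It is therefore a relative invariant of a reductive prehomogeneous vector space.

We turn to the barriers which are defined on every regular cone $\Omega$.
\begin{itemize}
\item The \emph{universal barrier} \cite{NN,Guler96} is $\Phi_\Omega(x)=\log\int_{\Omega^*}e^{-\langle y,x\rangle}\,dy$, the logarithm of the Koszul--Vinberg characteristic function.
\item The \emph{entropic barrier} \cite{BE} is the Legendre transform of $\Phi_{\Omega^*}$.
\item The \emph{Cheng--Yau barrier} is the unique barrier satisfying $\det F''=e^{2F}$ \cite{CY,Hil2,Fox2}. It is called the canonical barrier in \cite{Hil2}.
\end{itemize}

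\begin{lemma}\label{MA}
Let $F$ be a log-polynomial barrier on a regular cone $\Omega\subset\mathbb R^n$. If $e^{-2F}\det F''$ is bounded on $\Omega$, then $\Omega$ is symmetric and $F$ is self-scaled.
\end{lemma}

\begin{proof}
The positive function $e^{-2F}\det F''$ is homogeneous of degree $2\nu-2n$, so its boundedness forces $\nu=n$. Up to a constant factor it equals $|H|\prod|p_i|^{2\alpha_i-m_i}$. Let $i\in\mathcal B$. By Lemma \ref{exact} there is a point of $\partial\Omega\cap X_i$ where neither $H$ nor any other $p_j$ vanishes. Boundedness near this point gives $2\alpha_i\geq m_i$. Together with Theorem \ref{cones} we get
\[ 2n=2\sum_{i=1}^s\alpha_id_i\ \geq\ \sum_{i\in\mathcal B}m_id_i\ \geq\ 2n. \]
Both inequalities are thus equalities. By the second, $\Omega$ is symmetric. By the first, all $p_i$ are boundary polynomials, so $F$ has the form \eqref{selfscaled}.
\end{proof}

\begin{theorem}\label{barriers}
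For a regular cone $\Omega$ the following are equivalent.
\begin{enumerate}
\item $\Omega$ is symmetric.
\item The universal barrier of $\Omega$ is log-polynomial.
\item The entropic barrier of $\Omega$ is log-polynomial.
\item The Cheng--Yau barrier of $\Omega$ is log-polynomial.
\item Some log-polynomial barrier on $\Omega$ has a log-polynomial Legendre transform.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions 1 and 5 are equivalent by Theorem \ref{legendre}.

Each of the three barriers satisfies $F(gx)=F(x)-\log|\det g|$ for all linear automorphisms $g$ of $\Omega$. On a symmetric cone this determines $F$ up to a constant. It equals $-\sum(n_j/r_j)\log\det x_j$, where $n_j$ and $r_j$ are the dimensions and the ranks of the simple factors \cite[Chapter III]{FK}. So 1 implies 2, 3 and 4.

For the converse implications we check the hypothesis of Lemma \ref{MA}. For the Cheng--Yau barrier it holds by definition. The Hessian $\Phi_\Omega''(x)$ is the covariance matrix of the log-concave probability density $\mu(y)=e^{-\langle y,x\rangle-\Phi_\Omega(x)}$ on $\Omega^*$, whose supremum is $e^{-\Phi_\Omega(x)}$. Hence (cf.~\cite{Klartag})
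\[ e^{-2\Phi_\Omega(x)}\det\Phi_\Omega''(x)=(\sup\mu)^2\det\operatorname{Cov}\mu. \]
For every log-concave probability density on $\mathbb R^n$, the right-hand side is the $2n$-th power of the isotropic constant. It lies between two positive numbers depending only on $n$ \cite{BGVV}. The upper bound settles the universal barrier. By \eqref{deflegendre} with $\nu=n$, the Legendre transform replaces $e^{-2F}\det F''$ by $e^{2n}$ times its reciprocal. So the lower bound, applied to $\Omega^*$, settles the entropic barrier.
\end{proof}

For the Monge--Amp\`ere equation a local assumption again suffices.

\begin{corollary}\label{spheres}
Let $f$ be a real form of degree $d$ on $\mathbb R^n$, $n\geq2$. Suppose that a non-empty open piece of $\{f=1\}$ is a locally strongly convex affine sphere of hyperbolic type with centre at the origin. Then $f$ is, up to a scalar, a product of powers of the determinants of the simple factors of a Euclidean Jordan algebra.
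\end{corollary}

\begin{proof}
Put $F=-\frac nd\log|f|$. The hypothesis means that on the cone over a connected part of the piece, $F''$ is positive definite and $\det F''=ce^{2F}$ with a constant $c>0$ \cite{Fox,Hil2}. Then $(\det F'')^df^{2n}=c^d$ as rational functions. Hence $F''$ is invertible on $U$, and Lemmas \ref{global} and \ref{MA} apply.
\end{proof}

Neither convexity nor the positivity of the weights can be dropped in this section. The discriminant of binary cubics has a polynomial multiplicative Legendre transform, and its level sets are indefinite affine spheres, but it is not the determinant of a Jordan algebra. On every homogeneous cone, symmetric or not, the three barriers coincide up to constants and $e^{2\Phi_\Omega}$ is a rational function \cite{Guler96,Hil2}. We do not know whether homogeneous cones are the only ones whose Cheng--Yau barrier has this rationality property.

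\end{document}
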